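# Spectral flow and level spacing of quantum Hall edge states by counting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Macris proved that, on a weakly disordered quantum Hall half-cylinder of circumference $L$, one flux quantum carries each edge level exactly to the next, and that consecutive levels are at distance of order $1/L$. We give a short proof that uses no index theory, homotopy argument, adiabatic theorem or Green function estimate. If two levels passed a given energy per flux quantum, then twice as many levels would accumulate just above that energy as the min-max principle allows. The proof covers every compact part of the first Landau gap and gives asymptotically sharp constants.

## 1. The result

Fix $B>0$. On $L^2(\mathbb R\times\mathbb R/L\mathbb Z)$ consider

$$
\Pi(\Phi)=p_y-Bx+\frac{\Phi}{L},\qquad
H_0(\Phi)=\tfrac12p_x^2+\tfrac12\Pi(\Phi)^2+W(x),\qquad
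H(\Phi)=H_0(\Phi)+V(x,y),
$$

where $H_0(\Phi)$ is defined by its quadratic form. The wall $W$ is continuous, vanishes for $x\le0$, satisfies $W'(x)>0$ for $x>0$, and tends to $+\infty$ as $x\to+\infty$. The impurity potential $V$ is real and measurable, with $|V|\le w<B/2$. Let $G=(B/2,3B/2)$ be the first Landau gap.

Let $\varepsilon(q)$ be the lowest eigenvalue of

$$
h(q)=\tfrac12p_x^2+\tfrac12(q-Bx)^2+W(x)\quad\text{on }L^2(\mathbb R).
$$

The *clean edge velocity* $v$ is defined by $v(\varepsilon(q))=\varepsilon'(q)$. By the Lemma in Section 2, it is a positive analytic function on $G$. It depends only on $B$ and $W$.

**Theorem.** *Let $\Delta\subset G$ be a compact interval and let $0<\theta\le1/5$. There are $w_0,L_0>0$, depending only on $B,W,\Delta,\theta$, such that the following holds for $w\le w_0$ and $L\ge L_0$.*

*The spectrum of every $H(\Phi)$ is discrete in a fixed neighbourhood of $\Delta$. Label the eigenvalues $E_k(0)$ of $H(0)$ there in nondecreasing order, with multiplicity. Then each $E_k(0)\in\Delta$ is simple and continues to an analytic eigenvalue branch $E_k(\Phi)$, $0\le\Phi\le2\pi$. Moreover,*

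$$
E_k(2\pi)=E_{k+1}(0),\tag{1}
$$

*and, with $c=v(E_k(0))$,*

$$
(1-\theta)c\ \le\ \frac{L}{2\pi}\bigl(E_{k+1}(0)-E_k(0)\bigr)\ \le\ \min\bigl\{(1+\theta)c,\ \sqrt{3B}\bigr\}.\tag{2}
$$

*The bounds in (2) also hold for $LE_k'(\Phi)$.*

Take $\Delta=[B-\delta,B+\delta]$ with any $0<\delta<B/2$, and put $\alpha=(1-\theta)\min_\Delta v$. We obtain (1), the bound $LE_k'\ge\alpha$, and

$$
\frac{2\pi\alpha}{L}\le E_{k+1}(0)-E_k(0)\le\frac{2\pi\sqrt{3B}}{L},
$$

with $\alpha>0$ independent of $L$, $k$ and $V$. This is Theorem 1 of Macris [M] in full.

### Previous work

Flux insertion is due to Laughlin [La], and its application to edge states to Halperin [Ha]. Rigorous results on edge states and their currents under weak disorder were obtained in [MMP, DP, FGW, HS].

The only proof of the level-spacing theorem that I know in the literature is that of [M]. It has four parts:

1. Discreteness of the spectrum, by geometric decoupling and Green function bounds.
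2. A lower bound on the edge current.
3. The construction of a finite-rank perturbation that removes level crossings.
4. A computation of the spectral flow, using the adiabatic theorem, the relative index of projections and Hilbert–Schmidt estimates.

General tools can shorten this proof. Spectral flow is a homotopy invariant [Ph], also for unbounded operators [BLP]. De Nittis and Schulz-Baldes [DS] used spectral flow to remove adiabatics from Laughlin's argument for lattice models, and Gontier [Go] applied it to edge states in channels. On the half-plane, the edge conductance is known to be quantized and stable under impurities [KS, CG]. The shortest route these works suggest has three ingredients: discreteness, a current estimate, and the invariance of the spectral flow along $H_0+tV$.

### What is new

We show that the third ingredient is unnecessary. Discreteness and the current estimate each have a proof of a few lines, by standard methods (Steps 1 and 2 below). If one keeps the constants in those proofs, the theorem follows by the pigeonhole principle (Step 3). No invariant is constructed, the Hamiltonian is never deformed, and crossings need not be removed.

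The statement is also stronger than that of [M]:

- The window $\Delta$ is any compact interval in the gap.
- No growth bound on $W$ is assumed, and no continuity or support condition on $V$.
- Each individual spacing is determined up to a factor $1\pm\theta$.

## 2. Preliminaries

We use only textbook spectral theory and analytic perturbation theory. For a self-adjoint operator $T$, let $N(T,J)$ be the rank of its spectral projection on $J$.

### Periodicity and branches

Conjugation by $e^{2\pi iy/L}$ shows that $H(\Phi+2\pi)$ is unitarily equivalent to $H(\Phi)$. Since $W\ge0$,

$$
\|\Pi(\Phi)f\|^2\le2\langle f,H_0(\Phi)f\rangle .\tag{3}
$$

Thus $\Pi(0)$ is $H(0)$-bounded with relative bound zero, and

$$
H(\Phi)=H(0)+\frac\Phi L\,\Pi(0)+\frac{\Phi^2}{2L^2}
$$

is a self-adjoint analytic family of type (A), with derivative $\Pi(\Phi)/L$. Rellich's theorem and the Feynman–Hellmann formula ([K, Ch. VII, §§1–3], [RS, Thm. XII.13]) give the following.

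> **(R)** Suppose $\lambda_0$ is not in the essential spectrum of $H(\Phi_0)$, and let $r=\dim\ker(H(\Phi_0)-\lambda_0)\ge0$. For real $\Phi$ near $\Phi_0$, the spectrum of $H(\Phi)$ near $\lambda_0$, listed with multiplicity, is given by $r$ real-analytic functions $\lambda(\Phi)$ with $\lambda(\Phi_0)=\lambda_0$. Each satisfies $L\lambda'(\Phi)=\langle\psi,\Pi(\Phi)\psi\rangle$ for some unit eigenvector $\psi$ with eigenvalue $\lambda(\Phi)$.

A *branch* is a real-analytic function $\lambda$ on an interval such that each $\lambda(\Phi)$ is a discrete eigenvalue of $H(\Phi)$. By the identity theorem, near each $\Phi_0$ it is one of the functions listed in (R).

The number of times it is listed equals $\dim\ker(H(\Phi)-\lambda(\Phi))$ for $\Phi\ne\Phi_0$ close to $\Phi_0$. This number is therefore constant along the branch, and we call it the *multiplicity* of the branch. Distinct branches on an interval are distinct functions near each of its points. So $n$ branches, counted with multiplicity, account for $n$ eigenvalues, counted with multiplicity, at every flux. This holds whether or not they cross.

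### The clean operator

The Fourier series in $y$ gives

$$
H_0(\Phi)=\bigoplus_{m\in\mathbb Z}h(q_m),\qquad q_m=\frac{2\pi m+\Phi}{L}.
$$

The operators $h(q)$ also form an analytic family of type (A), and they have compact resolvent. The lowest eigenvalue $\varepsilon(q)$ is simple and analytic in $q$, with a positive normalized eigenfunction $u_q$. By Feynman–Hellmann and the analogue of (3),

$$
\varepsilon'(q)=\langle u_q,(q-Bx)u_q\rangle\le\sqrt{2\varepsilon(q)}.\tag{4}
$$

Comparison with the harmonic oscillator shows that $\varepsilon(q)\ge B/2$ and that all other eigenvalues of $h(q)$ are at least $3B/2$. Hence only the numbers $\varepsilon(q_m)$ contribute to the spectrum of $H_0(\Phi)$ in $G$.

The following fact is well known (see [MMP]). We include a proof for completeness.

**Lemma.** *We have $\varepsilon'>0$ everywhere, and $\varepsilon$ maps $\mathbb R$ onto $(B/2,\infty)$.*

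*Proof.* For $t>0$, use $u_q(\cdot+t)$ as a trial function for $h(q-Bt)$. This gives

$$
\varepsilon(q)-\varepsilon(q-Bt)\ge\int\bigl(W(x)-W(x-t)\bigr)u_q(x)^2\,dx .
$$

Divide by $t$ and let $t\downarrow0$. Fatou's lemma yields $B\varepsilon'(q)\ge\int_0^\infty W'u_q^2>0$.

A trial function $f(x-q/B)$ with $f\in C_c^\infty$ does not meet the wall when $q$ is very negative. Hence $\varepsilon(q)\to B/2$ as $q\to-\infty$. For $q>0$, the potential in $h(q)$ is at least $\min\{q^2/8,\,W(q/(2B))\}$. Hence $\varepsilon(q)\to\infty$ as $q\to+\infty$. ∎

In particular $v$ is well defined, and $0<v\le\sqrt{3B}$ on $G$ by (4).

## 3. Proof of the Theorem

By uniform continuity, choose $\eta>0$ such that for every $E\in\Delta$,

$$
I:=[E-4\eta,E+4\eta]\subset G
\qquad\text{and}\qquad
|v-v(E)|\le\tfrac\theta2\,v(E)\ \text{ on }I.\tag{5}
$$

Set

$$
w_0=\frac{\theta\eta\,\min_\Delta v}{8\sqrt{3B}},\qquad L_0=\frac{20\pi\sqrt{3B}}{\eta},
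$$

and let $w\le w_0$ and $L\ge L_0$. Fix $E\in\Delta$ and write

$$
I'=[E-3\eta,E+3\eta],\qquad c=v(E),\qquad s=\frac{2\pi c}{L}.
$$

Thus $s$ is approximately the clean level spacing near $E$. Our choices give

$$
w\le\eta/40,\qquad s\le\eta/10.\tag{6}
$$

### Step 1. An upper bound on the number of levels

*For every $\Phi$ and every closed interval $J\subset I'$,*

$$
N(H(\Phi),J)\le1+\frac{|J|+2w}{(1-\theta)s}.\tag{7}
$$

*In particular, the spectrum of $H(\Phi)$ is discrete in the interior of $I'$.*

We omit $\Phi$ from the notation. Write $J=[a-r,a+r]$ and put $J_w=[a-r-w,a+r+w]\subset I$. By (5) and the mean value theorem, the eigenvalues $\varepsilon(q_m)$ in $I$ are at least $(1-\theta)s$ apart. So $N(H_0,J_w)$ is at most the right side of (7).

Suppose that $N(H,J)>N(H_0,J_w)$. Then some unit vector $f\in\operatorname{Ran}1_J(H)$ is orthogonal to $\operatorname{Ran}1_{J_w}(H_0)$. The spectral theorem gives the contradiction

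$$
r+w<\|(H_0-a)f\|\le\|(H-a)f\|+w\le r+w .
$$

### Step 2. All levels move at nearly the same speed

*Wherever a branch $\lambda$ takes its value in $I'$,*

$$
(1-\theta)c\le L\lambda'(\Phi)\le\min\{(1+\theta)c,\sqrt{3B}\}.\tag{8}
$$

Let $H\psi=\lambda\psi$ with $\|\psi\|=1$ and $\lambda\in I'$. By (R), it suffices to bound $\langle\psi,\Pi\psi\rangle$. As is usual in edge-current estimates (compare [M, HS]), we split $\psi$ with a spectral projection of $H_0$. Put $P=1_I(H_0)$, $Q=1-P$ and $A=\Pi-c$. We need three observations.

- Since $\|(H_0-\lambda)\psi\|=\|V\psi\|\le w$, we have $\|Q\psi\|\le w/\eta$.
- By (3), $\|\Pi\psi\|^2\le2(\lambda+w)\le3B$ and $\|\Pi P\psi\|^2\le3B$. Hence $\|A\psi\|$ and $\|AP\psi\|$ are at most $2\sqrt{3B}$.
- The range of $P$ is spanned by the functions $e^{2\pi imy/L}u_{q_m}(x)$ with $\varepsilon(q_m)\in I$. Since $\Pi$ preserves Fourier modes, $PAP$ is diagonal in this basis. By (4) its entries are $v(\varepsilon(q_m))-c$, so $\|PAP\|\le\theta c/2$ by (5).

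Therefore

$$
|\langle\psi,A\psi\rangle|
=\bigl|\langle P\psi,AP\psi\rangle+\langle AP\psi,Q\psi\rangle+\langle Q\psi,A\psi\rangle\bigr|
\le\frac{\theta c}{2}+\frac{4\sqrt{3B}\,w}{\eta}\le\theta c .
$$

Together with $\|\Pi\psi\|\le\sqrt{3B}$, this proves (8).

### Step 3. Each energy is crossed at most once per flux quantum

*For every $\mu\in[E,E+\eta]$,*

$$
\sum_{0\le\Phi<2\pi}\dim\ker\bigl(H(\Phi)-\mu\bigr)\le1.\tag{9}
$$

Put

$$
J=[\mu,\mu+\eta],\qquad M=\Bigl\lfloor\frac{\eta}{(1+\theta)s}\Bigr\rfloor\ge1 .
$$

By (8), a branch in $I'$ is strictly increasing and rises by at most $(1+\theta)s$ per flux quantum. So a branch that equals $\mu$ at $\Phi_1$ stays in $J$ on $[\Phi_1,\Phi_1+2\pi M]$, as far as it is defined.

It does extend over this whole interval. Indeed, at any would-be endpoint it has a limit in $J$, where (R) applies by Step 1. By the identity theorem it agrees near that endpoint with one of the functions in (R), which continues it.

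Now suppose that (9) fails. By periodicity, at least $2M$ branches, counted with multiplicity, start from the energy $\mu$ at fluxes in $[0,2\pi M)$. Those that start at different fluxes are distinct, because each is strictly increasing. At flux $2\pi M$, all of them are still in $J$. Hence, by (7),

$$
\frac{2\eta}{(1+\theta)s}-2\ \le\ 2M\ \le\ N\bigl(H(2\pi M),J\bigr)\ \le\ 1+\frac{\eta+2w}{(1-\theta)s}.
$$

Multiply by $s/\eta$ and use (6) and $\theta\le1/5$:

$$
\frac53\le\frac{2}{1+\theta}\le\frac{1+2w/\eta}{1-\theta}+\frac{3s}{\eta}\le\frac{21}{16}+\frac3{10}<\frac53 .
$$

This contradiction proves (9).

### Step 4. Conclusion

Take $E=E_k(0)\in\Delta$. By (9) with $\mu=E$, this eigenvalue is simple. As shown in Step 3, its branch $E_k(\Phi)$ exists on $[0,2\pi]$, is strictly increasing, and stays in $[E,E+\eta]$. By periodicity, $E_k(2\pi)$ is an eigenvalue of $H(0)$.

Suppose $H(0)$ had an eigenvalue $\mu$ strictly between $E_k(0)$ and $E_k(2\pi)$. Then $\mu=E_k(\Phi)$ for some $\Phi\in(0,2\pi)$. So $\mu$ would be an eigenvalue of both $H(0)$ and $H(\Phi)$, contrary to (9).

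Thus $E_k(2\pi)=E_{k+1}(0)$, which is (1). The bounds on $LE_k'$ are (8), and integrating them over $[0,2\pi]$ gives (2). ∎

## 4. Remarks

**Sharpness.** Since $\theta$ is arbitrary, every $\alpha<\min_\Delta v$ is admissible for small $w$ and large $L$. The case $V=0$ shows that no $\alpha>\min_\Delta v$ is. Since $v$ is locally Lipschitz, $\eta$ can be taken proportional to $\theta$ in (5). The formulas for $w_0$ and $L_0$ then give

$$
E_{k+1}(0)-E_k(0)=\frac{2\pi}{L}\Bigl(v(E_k(0))+O\bigl(\sqrt w+L^{-1}\bigr)\Bigr),
$$

uniformly in $V$ and in $E_k(0)\in\Delta$.

**Scope.** The counting argument needs weak disorder, which is also the hypothesis of Macris's theorem. It does not replace topological methods at stronger disorder, where they still compute the net spectral flow even if the branches are not known to be monotone.
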